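\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\def\cro{\mathrm{cr}}
\def\fl{\mathrm{fl}}
\def\cA{\mathcal{A}}
\newtheorem{observation}{Observation}

\begin{document}

\title{The Largest Crossing Number of Crossing-Critical Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A graph is $k$-crossing-critical if its crossing number is at least $k$ and the deletion of any edge brings it below $k$. Richter and Thomassen showed that the crossing number of such a graph is at most $2.5k+16$, and the best published bound is $1.5k+O(1)$. We describe, for large $k$, the $k$-crossing-critical graphs with crossing number at least $(1+\varepsilon)k$. They consist of boundedly many acyclic flows of bounded value, so they are unions of boundedly many edge-disjoint paths. We deduce that the largest crossing number of a $k$-crossing-critical graph is $(\rho+o(1))k$, where the constant $\rho$ is given by an extremal problem on acyclic flows, and we prove that $\rho\le 5/4$.
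\end{abstract}

\section{Introduction}

The crossing number $\cro(G)$ is the least number of crossings with which the graph $G$ can be drawn in the plane. A single edge may account for all of it: there are graphs of arbitrarily large crossing number that become planar when one edge is deleted. It is harder to say how much {\em every} edge can account for.

Call $G$ {\em $k$-crossing-critical} if its crossing number is at least $k$ and deleting any one edge brings it below $k$. Let $\kappa(k)$ be the largest crossing number of such a graph. We allow parallel edges, but no loops or isolated vertices. Subdividing the edges shows that $\kappa(k)$ is the same for simple graphs.

Richter and Thomassen \cite{RT93} proved that $\kappa(k)\le 2.5k+16$ and conjectured that $\kappa(k)=k+O(\sqrt k)$. Better bounds were found for graphs of minimum degree at least four \cite{S00}, for graphs that are very large in terms of $k$ \cite{LS06,BLS15}, and for dense graphs \cite{FT08}. For all graphs, Bar\'at and T\'oth \cite{BT22} obtained $2k+O(\sqrt k)$. Recently Choi, Gauci, Hlin\v{e}n\'y, Masa\v{r}\'{\i}k and Wesolek \cite{CGH26} obtained $1.5k+O(1)$.

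For fixed $k$, the large $k$-crossing-critical graphs are described in \cite{DHM18}, up to an unspecified finite set of basic graphs. Their maximum degree is unbounded when $k\ge 13$ \cite{DM10,BDH22}. We show that the critical graphs whose crossing number exceeds $k$ by a constant fraction have a much simpler structure, with bounds that do not depend on $k$.

A {\em cable} in $G$ is a linearly ordered set $T$ of vertices, with an orientation of all edges that have an end in $T$, such that the edges inside $T$ point forward and each vertex of $T$ has equal in-degree and out-degree. Its {\em width} is the number of edges entering $T$. If the width is $m$, the oriented edges split into $m$ {\em wires}. Each wire enters $T$, follows an increasing path, and leaves $T$.

\begin{theorem}\label{structure}
For every $\varepsilon>0$ there is a $C$ with the following property. If $G$ is $k$-crossing-critical and $\cro(G)\ge(1+\varepsilon)k+C$, then $V(G)$ can be partitioned into single vertices and cables of width at most $1+1/\varepsilon$ so that at most $C$ edges join different parts.
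\end{theorem}

Such a graph is the union of at most $2C$ edge-disjoint paths and has cutwidth at most $2C$. Hence $\cro(G)=(1+o(1))k$ whenever the maximum degree, the treewidth or the number of odd-degree vertices tends to infinity with $k$, however slowly.

Theorem~\ref{structure} leads to the asymptotics of $\kappa(k)$. An {\em $m$-flow} is an acyclic digraph that is the union of $m$ edge-disjoint directed paths from a terminal $s$ to a terminal $t$. For a graph $H$ with terminals $s,t$, let $\varphi_j(H)$ be the crossing number of $H$ with $j$ new edges $st$ added. For $m\ge2$, let $\rho_m$ be the infimum of all $r\ge1$ for which $\varphi_m(F)-r\varphi_{m-1}(F)$ is bounded above on the $m$-flows $F$. Put $\rho=\sup_m\rho_m$. Only one edge is deleted in this definition, and criticality plays no role in it.

\begin{theorem}\label{limit}
$\kappa(k)=(\rho+o(1))k$.
\end{theorem}

\begin{theorem}\label{bound}
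$\rho\le5/4$. Hence every $k$-crossing-critical graph has crossing number at most $5k/4+o(k)$.
\end{theorem}

Equivalently, every graph $G$ has an edge $e$ with $\cro(G-e)\ge(4/5-o(1))\cro(G)$. We do not determine the value of $\rho$, and the proofs give no explicit bound on $C$ or on the error terms.

\medskip

We use the following terms. An edge {\em meets} a vertex set $X$ if it has an end in $X$, and is an {\em inner} edge of $X$ if it has both. The edges with exactly one end in $X$ form $\partial X$. We call $X$ {\em connected} if $G[X]$ is connected, and {\em peripheral} if $G-X$ is nonempty and connected. An {\em interval} of a cable is a set of consecutive vertices. A {\em section} is a connected interval through which all wires pass. A wire passes through an interval at most once, which gives the following.

\begin{observation}\label{sub}
Let $T$ be a cable of width $m$. The intervals of $T$ and their components are cables of width at most $m$, and they are peripheral if $T$ is. An interval that is not a section has at most $m$ components, all of width less than $m$. $\Box$
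\end{observation}

The main parameters are listed at the end of the paper.

\section{The Redrawing Step}

Richter and Thomassen take an optimal drawing of $G-e$ and put $e$ back along a path joining its ends. In \cite{FT08,BLS15} the best of several paths is used. Choi et al.\ \cite{CGH26} also redraw subgraphs of bounded size, in one case on the two sides of a minimum cut. We need to move subgraphs of unbounded size. We do so by inserting discs at vertices, as in the zip product (see \cite{BCL13}), and by two standard operations.

\smallskip

\noindent{\em Uncrossing.} Take any $b$ edges of a drawing. By cutting out loops and exchanging arcs, we can make any two of them cross at most once, without increasing their total number of crossings with the other edges. So the crossings among $b$ newly drawn edges cost at most $b^2$.

\smallskip

\noindent{\em Contraction.} Let $A$ be connected and $|\partial A|\le b$. Keep only a spanning tree of $G[A]$ and shrink it to one of its points, dragging $\partial A$ along. Each tree edge is replaced by at most $b$ parallel arcs. Thus each crossing on an inner edge of $A$ turns into at most $b^2$ crossings, and no other crossing is created. This can be done for several disjoint sets at once.

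\smallskip

The {\em flat cost} $\fl(X)$ is the least number such that, for every cyclic order of $\partial X$, the edges meeting $X$ can be drawn in a disc with at most $\fl(X)$ crossings, the edges of $\partial X$ ending on the boundary in that order.

\begin{lemma}\label{flat}
Let $X_1,\dots,X_p$ be disjoint vertex sets of $G$.\\
{\rm(i)} If $G'$ is obtained by identifying each $X_i$ into a vertex and deleting loops, then $\cro(G)\le\cro(G')+\sum\fl(X_i)$.\\
{\rm(ii)} $\fl(\bigcup X_i)\le\sum\fl(X_i)+(\sum|\partial X_i|)^2$. If the $X_i$ are consecutive intervals of a cable of width $m$, the last term can be replaced by $O(m^2p)$.\\
{\rm(iii)} If $X$ is peripheral and its inner edges carry $y$ crossings in some drawing of $G$, then $\fl(X)\le(|\partial X|+1)y+|\partial X|^2$.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{flat}.} (i) Replace the new vertices by small discs. (ii) Put the discs in a row and join the loose ends. For a cable, only $m$ edges have to be reordered between consecutive discs. (iii) Extend each edge of $\partial X$ along a path of $G-X$ to a small circle around a fixed vertex, arriving in the prescribed order. Each extended edge crosses the inner edges at most $y$ times. Erase $G-X$ and uncross. On the sphere, the outside of the circle is the required disc. $\Box$

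\section{Proof of Theorem~\ref{structure}}

The idea is the following. We cut $G$ into as few cables and single vertices as possible and contract the parts. If the resulting graph is large, then from a typical vertex it looks like an infinite graph with one or two ends. In a drawing of $G-e$ the remote part of an end carries few crossings, so the end behaves like a point. We move the surroundings of $e$ to these points. This puts $e$ back almost for free, unless $e$ lies in a minimum cut between two ends. A region in which every edge lies in a minimum cut is a cable, so we could have used fewer parts.

The use of planar separators here, and the sampling argument in Lemma~\ref{pieces}, follow \cite{CGH26}. The limit is of the kind introduced by Benjamini and Schramm \cite{BS01}, and its ends are counted by the argument of Burton and Keane \cite{BK89}.

\medskip

Put $\gamma=\varepsilon/(1+\varepsilon)$ and $c=1/\gamma=1+1/\varepsilon$. Call a nonplanar graph $G$ {\em fragile} if $\cro(G-e)\le(1-\gamma)\cro(G)$ for every edge $e$. An {\em atom} is a single vertex or a connected peripheral cable of width at most $c$.

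\begin{proposition}\label{atoms}
Let $G_1,G_2,\dots$ be $2$-connected fragile graphs whose crossing numbers tend to infinity. Partition each of them into as few atoms as possible. Then the number of edges between different atoms is bounded.
\end{proposition}

\noindent{\bf Proof of Theorem~\ref{structure}.} Counterexamples for $C=1,2,\dots$ are fragile, and their crossing numbers tend to infinity. The crossing number is additive over blocks. So every block of a fragile graph $G$ is fragile and has crossing number at least $\gamma\,\cro(G)$, and there are at most $c$ blocks. Apply Proposition~\ref{atoms} to the blocks. Make each cut vertex a part of its own, splitting any cable containing it into two intervals. The number of edges between parts stays bounded, a contradiction. $\Box$

\medskip

The rest of the section proves Proposition~\ref{atoms}. We write $G$ for $G_n$, let $n\to\infty$, and pass to subsequences freely. Let $K=\cro(G)$. Let $\Gamma$ be the graph obtained by contracting the atoms, with $\nu$ vertices and $N$ edges. Suppose that $N\to\infty$.

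Fix an optimal drawing of $G$, and let each crossing give weight $1/4$ to each end of its two edges. Write $w(X)$ for the weight of $X$, so $w(V(G))=K$. By Lemma~\ref{flat}~(iii),
\begin{equation}\label{eqw}
\fl(X)\le2(|\partial X|+1)w(X)+|\partial X|^2\quad\mbox{for peripheral }X.
\end{equation}

Whenever an edge $e$ of $G$ has been chosen, $D$ denotes an optimal drawing of $G-e$. For an atom $A$ with more than one vertex, let $\ell(A)$ be $w(A)$ plus the number of crossings of $D$ on its inner edges. For a single vertex let $\ell(A)=0$. The {\em length} $\ell(f)$ of an edge $f=AA'$ of $\Gamma$ is $\ell(A)+\ell(A')$ plus the number of crossings on $f$ in $D$. Cables have degree at most $2c$ in $\Gamma$, so the total length is $O(K)$. Contraction and (\ref{eqw}) give the following, with constants depending only on $\gamma$.

\begin{observation}\label{contract}
Let $\cA$ be a set of atoms, none having $e$ as an inner edge, and let $\Lambda=\sum_{A\in\cA}\ell(A)$.\\
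{\rm(i)} Contracting these atoms turns $D$ into a drawing $D^*$ with at most $(1-\gamma)K+O(\Lambda)$ crossings, and $\sum_{A\in\cA}\fl(A)=O(\Lambda+|\cA|)$.\\
{\rm(ii)} Let $Q$ be a path of $\Gamma-e$ inside $\cA$, except that its last atom may be any single vertex. A new edge that starts next to the first atom and follows $Q$ crosses $D^*$ at most $O(\ell(Q))+\sum_{A\in\cA}\deg A$ times. $\Box$
\end{observation}

\begin{lemma}\label{width}
If $N=o(K)$, then $\Gamma$ has bounded degree and bounded treewidth.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{width}.} Choose $\delta>0$ small in terms of $\gamma$. Choose $0<\alpha<\delta$ so that the total length is always less than $\delta K\ln(\delta/\alpha)$. Let $p=\lceil\delta/\alpha\rceil+1$, and let $J$ be a large constant. Graphs without a $J\times J$ grid minor have bounded treewidth \cite{RS86}. So it suffices to exclude, for large $n$, an atom of degree at least $J$ and a $J\times J$ grid minor.

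In the first case let $e_1,\dots,e_J$ be edges at that atom. In the second case the rows of the grid are disjoint connected subgraphs of $\Gamma$, any two joined by $J$ disjoint paths, and we take an edge $e_j$ in the $j$th row. Fix $e=e_j$. Let $\omega$ be the atom of large degree, or an atom in a row that avoids $e$ and has total length at most $\alpha K$.

Measure distance from $\omega$ in $\Gamma-e$, using $\ell$. Let $b(\eta)$ be the number of edges of $\Gamma-e$ with exactly one end at distance at most $\eta$. The integral of $b$ is at most the total length, so $\eta b(\eta)\le\delta K$ for some $\eta\in[\alpha K,\delta K]$. Call the atoms at distance at most $\eta$ {\em near}. They induce a connected graph. Let $S=S_j$ be the component of the remaining atoms that $e$ meets, or $S=\emptyset$ if there is none. Then $S$ is peripheral and $|\partial S|\le p$.

Take shortest paths from $\omega$ to the near ends of the edges in $\partial S\cup\{e\}$. Their total length is at most $\eta(b(\eta)+2)\le3\delta K$. Apply Observation~\ref{contract} to their atoms. Replace $S$ by a vertex next to $\omega$, and draw the missing edges along the paths. Lemma~\ref{flat}~(i) gives
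$$K\le(1-\gamma)K+O(\delta K)+O(pN+p^2)+\fl(S).$$
Hence $\fl(S)\ge\gamma K/2$, and (\ref{eqw}) gives $w(S)\ge\beta K$ with $\beta=\gamma/(5p+5)$.

At most $p$ of the edges $e_i$ meet $S$. In the first case this holds because $\omega\notin S$. In the second case the row of $\omega$ is near and $J>p$, so $S$ contains no whole row. Thus every row that meets $S$ contains an edge of $\partial S$.

For each $j$ choose an end $x_j\in S_j$ of $e_j$, and join it by a new edge to a new vertex $z$. Now $|\partial S_j|\le2p$. Some atom $y$ lies in at least $\beta J$ of the sets $S_j$. We use the bound on important cuts, due to Marx and to Chen, Liu and Lu (see \cite[Section 8.2]{CFK15}): among the connected sets that contain $y$, avoid $z$ and have at most $2p$ boundary edges, at most $4^{2p}$ are maximal. Each of these contains $x_j$ for at most $2p$ values of $j$. So $\beta J\le2p\cdot4^{2p}$, which is false for large $J$. $\Box$

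\medskip

If $N$ is not $o(K)$, we may assume that $K=O(N)$. Then $\cro(\Gamma)=O(N)$ by contraction. If $e$ is one of $p\ge2$ parallel edges of $G$, drawing it next to the best other copy gives $K\le\frac p{p-1}(1-\gamma)K$, so $p\le c$. Thus the multiplicities in $\Gamma$ are at most $2c$. By the Crossing Lemma \cite{ACNS82}, a simple graph with $a$ vertices and $b\ge4a$ edges has crossing number $\Omega(b^3/a^2)$. It follows that $N=O(\nu)$ and $\cro(\Gamma)=O(\nu)$.

In both cases, therefore, $N=O(\nu)$. Also, for every $\delta>0$ we can delete $\delta\nu$ atoms so that all components have bounded size. For bounded treewidth this is standard. Otherwise apply the same statement for planar graphs \cite{LT80} to an optimal drawing of $\Gamma$ with its crossings made into vertices, and replace each deleted crossing by the ends of its edges.

We may assume that the proportion $p_j(n)$ of atoms of degree $j$ tends to a limit $p_j$. Then $\sum jp_j<\infty$. Let $\Delta\to\infty$ so slowly that $\sum_{j\le\Delta}j|p_j(n)-p_j|\to0$. Atoms of degree greater than $\Delta$ are {\em hubs}. They are single vertices, and there are $o(\nu)$ of them. Let $B_R(z)$ be the set of atoms within $R$ steps of $z$ in $\Gamma$ minus the hubs. A set of $\delta\nu$ non-hubs has degree sum at most $(i\delta+\sum_{j>i}jp_j+o(1))\nu$ for every $i$. Applying this repeatedly gives the following.

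\begin{observation}\label{small}
For all $R$ and $\delta'>0$ there is a $\delta>0$ such that, for large $n$, the union of any $\delta\nu$ balls $B_R(z)$ has degree sum at most $\delta'\nu$. $\Box$
\end{observation}

\begin{lemma}\label{pieces}
Let $\delta>0$. For large $n$ there is a set $W$ of at most $\delta\nu$ atoms, containing the hubs, such that every component of $\Gamma-W$\\
{\rm(a)} has degree sum bounded independently of $n$,\\
{\rm(b)} has weight at most $K/\sqrt\nu$,\\
{\rm(c)} is adjacent to at most two hubs, and\\
{\rm(d)} is adjacent to a non-hub of $W$.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{pieces}.} Call the components {\em pieces}. We get (a) with $|W|\le\delta\nu/2$ by making the pieces bounded and deleting all atoms of degree above a large constant. It suffices to show that $o(\nu)$ pieces violate (b), (c) or (d), since these can be added to $W$. For (b) this is clear. If $N=o(K)$, there are no hubs and we are done. So let $\cro(\Gamma)=O(\nu)$, and let $h=o(\nu)$ be the number of hubs.

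Suppose that $p\ge4h>0$ pieces violate (c). Then $\Gamma$ contains a subdivision of a simple bipartite graph between the hubs and $p$ vertices of degree three. In an optimal drawing of it, keep each of these $p$ vertices with probability $4h/p$. If $p'$ of them remain, then by Euler's formula at least $p'-2h$ crossings remain. So $(4h/p)^2\cro(\Gamma)\ge2h$, and $p=o(\nu)$.

Suppose that $\Omega(\nu)$ pieces violate only (d). As $G$ is $2$-connected, each is attached to exactly two hubs. The pairs that occur form a simple graph with $o(\nu)$ vertices and crossing number $O(\nu)$. By the Crossing Lemma it has $o(\nu)$ edges. So unboundedly many of these pieces share a pair. Let $e$ meet one of them, $M$. The edges meeting some other one, $M'$, have total length $o(K)$. Replace $M$ by a vertex next to an atom of $M'$, and draw its edges through $M'$. We have $\fl(M)=o(K)$ by (\ref{eqw}) and Lemma~\ref{flat}~(ii). So Observation~\ref{contract} gives $K\le(1-\gamma)K+o(K)$, a contradiction. $\Box$

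\begin{lemma}\label{local}
Along a subsequence we can choose roots $z$ so that, for every $R$, the edges meeting $B_R=B_R(z)$ form the same rooted graph, with its hubs marked, for all large $n$. The non-hubs in the union of these graphs form an infinite, connected, locally finite graph $Z$, and for every $R$:\\
{\rm(i)} $Z-B_R$ has at most two infinite components, and every hub adjacent to $Z$ has a neighbour in each of them;\\
{\rm(ii)} $w(B_R)=o(K)$;\\
{\rm(iii)} some finite nonempty $U\subseteq Z$ sends at most $|U|/R$ edges to $Z-U$.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{local}.} Fix $R\ge1$ and apply Lemma~\ref{pieces} with a very small $\delta$. A {\em gate} is an atom of a piece that is adjacent to a non-hub of $W$. Call an atom $z$ of a piece $P$ {\em good for $R$} if
\begin{itemize}
\item[(A)] $B_R(z)$ lies in $P$ and contains no gate, and at most $|P|/R$ edges join $P$ to non-hubs of $W$;
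\item[(B)] at most two components of $P-B_R(z)$ contain gates;
\item[(C)] each such component is adjacent to every hub that is adjacent to $B_R(z)$.
\end{itemize}
By Observation~\ref{small}, the gates and the atoms violating (A) form an arbitrarily small fraction of all atoms. Consider the atoms satisfying (A).

In each piece, take a maximal family of disjoint balls violating (B) and contract them. In a minimal tree containing all gates of the piece, every contracted ball has degree at least three. So there are fewer balls than gates. Every $z$ violating (B) is within $2R$ steps of the centre of one of them.

For every gate $y$ of $P$ and every hub $h$ adjacent to $P$, mark a neighbour of $h$ that is closest to $y$ within $P$. This gives at most two marks per gate. Suppose (C) fails for $h$ and the component of $y$. Then a shortest path from $y$ to the marked atom meets $B_R(z)$. From there a neighbour of $h$ can be reached in $2R$ steps, so the marked atom is within $3R$ steps of $z$.

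By Observation~\ref{small}, we can choose $\delta$ so that all but $2^{-R-1}\nu$ atoms are good for $R$ when $n$ is large. So there are roots that are good for $1,\dots,R_n$, where $R_n\to\infty$. By (a), each ball has finitely many possible forms, and a diagonal subsequence gives $Z$. It is infinite by (A) and (d). A path that starts next to $B_R$ and runs to infinity in $Z-B_R$ leaves $P$ at a gate. So every infinite component of $Z-B_R$ contains a component of $P-B_R$ with a gate. Now (i) follows from (B) and (C), used for all large radii. Parts (ii) and (iii) follow from (b) and (A). $\Box$

\medskip

We regard any finite part of $Z$ as a part of $\Gamma$, and of $G$, for large $n$. For all $R$ from some $R_0$ on, $Z-B_R$ has either one infinite component $O_1(R)$, or two, $O_1(R)$ and $O_2(R)$, numbered so that they decrease with $R$. We say that $Z$ has one or two {\em ends}. Let $M(R)$ be the rest of $Z$, which is finite and connected.

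If there are two ends, let $G(R)$ be the graph formed by the edges of $G$ that meet $M(R)$ but no hub, with their ends in $O_1(R)$ identified into a source and those in $O_2(R)$ into a sink. The atoms of $M(R)$ are not contracted here. A cut between source and sink in $G(R)$ is also one in $G(R')$ for $R'\ge R$. After passing to a subsequence and increasing $R_0$, we may therefore assume that there is an $m\ge1$ such that, for each $R\ge R_0$ and large $n$, the minimum cuts of $G(R)$ have size $m$.

\begin{lemma}\label{ends}
The graph $Z$ has two ends, it is adjacent to no hub, and $m\le c$. For every $R\ge R_0$ there is an $R'\ge R$ such that, for large $n$, the set $M(R)$ is peripheral and every edge of $G$ meeting it lies in a minimum cut of $G(R')$.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{ends}.} For each $n$ let $e$ be any edge of $G$ meeting $M(R)$. Along a subsequence, $\ell(f)/K$ converges for every edge $f$ of $\Gamma$ meeting $Z$. These {\em limit lengths} have a finite sum. Let $\delta>0$ be small. Choose $R'\ge R$ so that $e$ does not meet the sets $O_i=O_i(R')$, and the edges meeting them have total limit length less than $\delta$. Put $M=M(R')$.

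\smallskip

\noindent{\em Choosing the paths.} For $A\in O_i$ let $\pi(A)$ be the infimum of the limit lengths of the infinite paths in $O_i$ starting at $A$. For $\eta>0$ the set $Y_\eta=\{A\in O_i:\pi(A)>\eta\}$ is finite, because all but finitely many atoms of $O_i$ lie in a set $O_i(R'')$ of total limit length less than $\eta$. Let $b(\eta)$ be the number of edges between $Y_\eta$ and $O_i-Y_\eta$. The integral of $b$ is finite, so $\eta b(\eta)\le\delta$ for arbitrarily small values of $\eta$. Let $X_i$ consist of $Y_\eta$ and the neighbours of $M$ in $O_i$, with $\eta$ chosen so that at most $2\delta/\eta$ edges join $X_i$ to $O_i-X_i$. From the outer end of each of these edges starts an infinite path in $O_i$ of limit length less than $2\eta$.

Let $X$ be the union of $M$ and the sets $X_i$. Choose $R''$ so that $O_i(R'')$ avoids $X$ and the edges meeting it have total limit length less than $\delta/|\partial X|$. Take an atom $\omega_i\in O_i(R'')$. The infinite paths above enter $O_i(R'')$, and every hub adjacent to $Z$ has a neighbour there. So for each edge from $X$ to $O_i-X_i$ or to a hub, there is a path through $O_i$ from $\omega_i$ to the outer end of that edge, and all these paths have total limit length $O(\delta)$.

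Let $\cA$ be a finite set of atoms in the sets $O_i$, connected within each of them, that contains the $X_i$, the $\omega_i$ and the non-hubs of the paths. Observation~\ref{contract} gives a drawing $D^*$ with at most $(1-\gamma)K+O(\delta K)$ crossings.

\smallskip

\noindent{\em Redrawing.} If there is one end, put $S_1=X$. Otherwise fix a minimum cut of $G(R')$, and let $S_i$ consist of $X_i$ and the vertices of $M$ on the side of $O_i$. Both sides of a minimum cut are connected. So if an atom $A$ is split, each vertex of $A-S_i$ is joined to $G-A$ by a path avoiding $S_i$. Hence $S_i$ is the union of boundedly many peripheral sets $S_i\cap A$, with bounded boundary and weight $o(K)$. Therefore $\fl(S_i)=o(K)$.

Let $G'$ be obtained by identifying each $S_i$ into a vertex $s_i$ and contracting the atoms of $\cA-X$. By Lemma~\ref{flat}~(i), $K\le\cro(G')+O(\delta K)$. Erase from $D^*$ the edges meeting $X$, and let $x$ crossings remain. Put $s_i$ next to $\omega_i$ and draw its edges along the chosen paths. This draws all of $G'$, except for the $m$ edges $s_1s_2$, with $x+O(\delta K)$ crossings.

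If there is only one end, or if $s_1$ and $s_2$ lie in different components of the graph just drawn, then $\cro(G')\le x+O(\delta K)$. For small $\delta$ this is a contradiction. In particular there are two ends.

Let $m'\in\{m-1,m\}$ be the size of a minimum cut of $G(R')-e$, and suppose $m'\ge1$. By Menger's theorem there are $m'$ edge-disjoint paths from $O_1$ through $M$ to $O_2$ that avoid $e$. Let $L$ be the least number of crossings that one of them has in $D^*$ with the edges not meeting $X$. Extend that path inside $\cA$ to $\omega_1$ and $\omega_2$, and draw the $m$ edges $s_1s_2$ along it. With constants depending on $\gamma$ and $m$, we get
$$x+m'L\le(1-\gamma)K+O(\delta K),\qquad K\le x+mL+O(\delta K).$$
This rules out $m'=m$. It then gives $L\ge\gamma K-O(\delta K)$ and $(m-1)\gamma\le1-\gamma+O(\delta)$. So $e$ lies in a minimum cut of $G(R')$ and, as $\delta$ is arbitrary, $m\le c$. Both conclusions are trivial if $m'=0$.

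\smallskip

\noindent{\em Conclusion.} An edge at a hub is not in $G(R')$, so no hub is adjacent to $Z$. If $M(R)$ were not peripheral for infinitely many $n$, then $G-M(R)$ would have two components, one for each end. Then $s_1$ and $s_2$ would lie in different components above, which we excluded. Finally, if no single $R'$ served all edges for large $n$, we could choose, along a subsequence, edges $e$ lying in no minimum cut of $G(R_n')$, with $R_n'\to\infty$ slowly. This contradicts what we proved for an arbitrary sequence of edges. $\Box$

\medskip

\noindent{\bf Proof of Proposition~\ref{atoms}.} By Lemmas~\ref{local}~(iii) and~\ref{ends}, there is a finite $U\subseteq Z$ with more than $3cb$ atoms, where $b=|\partial U|\ge1$. Moreover, for some $R'$ and large $n$, every edge of $G$ meeting $U$ lies in a minimum cut of $G(R')$, and $M(R')$ is peripheral. Take $m$ edge-disjoint paths from source to sink in $G(R')$ with as few edges as possible. They use every edge meeting $U$. Their union is an acyclic digraph, and we order its vertices so that all its edges point forward.

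Make each of the at most $b$ vertices of $U$ incident with $\partial U$ an atom. They divide the other vertices of $U$ into at most $b+1$ groups, each consecutive in the order of $U$. An edge leaving a group ends in $U$, after the whole group. So each path passes through a group at most once. Hence a group has at most $m$ components, and each is a cable of width at most $m\le c$. Each of them is peripheral, because the paths lead from its neighbours to $G-M(R')$ without meeting it. We have partitioned $U$ into at most $b+(b+1)m\le3cb$ atoms. This contradicts the minimality of the partition. $\Box$

\section{Proof of Theorem~\ref{limit}}

We delete an edge in a widest cable, of width $m$ say. Near this edge the cable can be replaced by parallel edges, so we have to compare $\varphi_m$ with $\varphi_{m-1}$. We show that the difference is created only in those parts of cables whose two ends are drawn next to the parallel edges. These parts are flows. The same estimate lets us cut a nearly extremal flow down to any prescribed size and close it into a critical graph. Growth rates of crossing numbers of graphs closed up in this way from identical tiles are studied in \cite{DM16}.

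Fix $m\ge2$. Implied constants may depend on $m$. Let $H$ have terminals $s,t$, and let $P$ be the new edge of $H+st$. For a drawing of $H+st$, let $L$ count the crossings on $P$ and $x$ the others. Parallel edges can be drawn side by side, so
\begin{equation}\label{eqphi}
\varphi_j(H)=\min(x+jL)\qquad(j\ge1),
\end{equation}
where the minimum is over all drawings. If $F$ is a $j$-flow, $j\le m$, its {\em interior} $T=V(F)-\{s,t\}$ is a cable. Extending the edges at $t$ along $P$ to $s$ gives the second inequality in
\begin{equation}\label{eqfl}
\varphi_m(F)\le\fl(T)\le\varphi_j(F)+O(1).
\end{equation}

A {\em network} is a graph $H$ with terminals $s,t$, partitioned into single vertices, among them $s$ and $t$, and cables of width at most $m$ that are peripheral in $H+st$. Let $q$ be the number of edges of $H+st$ between different parts. Fix a drawing with $x+(m-1)L=\varphi_{m-1}(H)$. By optimality, $P$ crosses no edge twice, and no curve from $s$ to $t$ has fewer than $L$ crossings. Let each crossing in $H$ give weight $1/4$ to each end of its two edges. Let each crossing on $P$ give weight $(m-1)/2$ to each end of the crossed edge. Denote this weight by $\mu$. Its total is $\varphi_{m-1}(H)$.

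An {\em anchor} of a cable is a section with an inner edge that crosses $P$. An interval containing an anchor is an anchor. Cut a cable from left to right into shortest possible anchors, called {\em units}, and a {\em remainder} that is not an anchor. A cable of the network is {\em active} if it has width $m$ and is itself an anchor.

Let $A$ and $A'$ be disjoint anchors of a cable of width $j$, in this order, and let $T$ be the interval between them. The parts of the wires from $A$ to $A'$, with $A$ and $A'$ contracted into terminals, form a $j$-flow $F$. We call it a {\em chain}. Let its edges cross each other $x_F$ times and $P$ a total of $L_F$ times, and put $a(F)=x_F+(m-1)L_F$. Contracting both anchors to points of $P$, we get
\begin{equation}\label{eqchain}
\varphi_{m-1}(F)\le a(F)+O(\mu(A\cup A')+1),\qquad a(F)\le\mu(A\cup T\cup A').
\end{equation}

\begin{lemma}\label{gain}
For every $\delta>0$ there is a $B$ such that the following holds for all networks $H$. If $k=\varphi_{m-1}(H)$ and the active cables have total weight $k^*$, then
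$$\varphi_m(H)\le k+(\rho_m-1)k^*+\delta k+Bq.$$
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{gain}.} It suffices to obtain $O(\delta k)$ in place of $\delta k$, for $\delta<1$. Put $\theta=\delta\exp(-1/\delta)$.

\smallskip

\noindent{\em Finding the chains.} We claim that every peripheral cable $T$ of width $j\le m$ can be partitioned into anchors, interiors of chains and {\em leftovers}, as follows. Every chain has its own two anchors, taken in $T$ or in a thinner peripheral cable inside $T$. The number of parts is bounded in terms of $\theta$ and $m$, and each has at most $2m$ boundary edges. The weight of the anchors, plus the number of crossings of $P$ with inner edges of leftovers, is at most $5j\theta\mu(T)$.

We use induction on $j$. There is an integer $0\le i\le1/\theta$ such that the units with weight in $(\theta^{i+1}\mu(T),\theta^i\mu(T)]$ have total weight at most $\theta\mu(T)$. Call the units above this range heavy and those below it light. There are at most $\theta^{-i}$ heavy units. Make the last vertex of each a leftover. The rest of a heavy unit is not an anchor, and neither is the remainder. If such an interval has no inner edge crossing $P$, make it a leftover. Otherwise it is not a section, and by Observation~\ref{sub} induction applies to its components.

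The other units form at most $\theta^{-i}+1$ runs. If a run has at least two light units, use the first and the last as the anchors of a chain. The remaining intervals of the runs are leftovers. These anchors and leftovers weigh at most $\theta\mu(T)+2(\theta^{-i}+1)\theta^{i+1}\mu(T)\le5\theta\mu(T)$. This proves the claim.

Apply the claim to every cable of $H$. Let $q'$ be the number of edges between the new parts, so $q'/q$ is bounded in terms of $\delta$ and $m$. Chains that are $m$-flows arise only in active cables.

\smallskip

\noindent{\em Clearing $P$.} Let $y_1,\dots,y_L$ be the crossings on $P$, in order. Turn the crossings of $H$ into vertices. Take the union of the faces that can be reached from $s$ with fewer than $i$ crossings. Its boundary has even degrees and meets $P$ only in $y_i$, so it contains a cycle $C_i$ through $y_i$. These cycles are edge-disjoint, so together they pass through crossings at most $2k$ times. Let $b(\tau)$ be the number of them that pass through more than $\tau$ crossings. The integral of $b$ is at most $2k$, so $\tau b(\tau)\le2\delta k$ for some $1\le\tau\le\exp(1/\delta)$.

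Call $y_i$ {\em good} if $C_i$ passes through at most $\tau$ crossings and contains no edge between different parts that is uncrossed in the drawing of $H$. At most $2\delta k/\tau+q'$ points $y_i$ are not good. If $y_i$ is good, the vertices of $H$ on $C_i$ lie in at most $\tau+1$ parts. So $C_i$ meets only $O(\tau)$ wires of chains.

Erase the interior vertices of the chains, and regard each wire of a chain as a single edge. If it passes through good points, replace the portion between its first and last good point by an arc running alongside $P$. If this arc passes a good point $y_i$, then the wire met $C_i$, since $C_i$ separates the two parts of $P$. All arcs end at good points, so only $O(\tau)$ arcs run alongside any point of $P$. Replace $P$ by $m$ parallel edges and draw the arcs in parallel lanes. Their ends create $O(\tau q')$ crossings.

Each remaining point $y_i$ creates $O(\tau)$ crossings. It is not good, or it lies on an edge between parts, or on an inner edge of an anchor or a leftover. So these points create $O(\tau(\delta k/\tau+q'+\theta k))=O(\delta k+\tau q')$ crossings. Now contract the anchors, which costs $O(\tau\theta k)=O(\delta k)$, and uncross the wires of each chain among themselves.

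We have drawn the graph obtained from $H$ and $m$ edges $st$ by identifying, for each chain $F$, its interior $T_F$ and first anchor into one vertex and its second anchor into another. By Lemma~\ref{flat},
$$\varphi_m(H)\le x-\sum_Fx_F+\sum_F\fl(T_F)+O(\delta k+\tau q').$$
By (\ref{eqfl}), we have $\fl(T_F)\le\varphi_{m-1}(F)+O(1)$ if $F$ has fewer than $m$ wires. Otherwise $\fl(T_F)$ is at most $(\rho_m+\delta)\varphi_{m-1}(F)$ plus a constant depending on $\delta$. Now use (\ref{eqchain}) and $x+(m-1)\sum L_F\le k$. $\Box$

\medskip

\noindent{\bf Proof of Theorem~\ref{limit}.} {\em Upper bound.} Suppose that $\kappa(k)\ge(1+\varepsilon)k$ for infinitely many $k$. Passing to blocks, we get graphs $G$ as in Proposition~\ref{atoms}, partitioned into boundedly many single vertices and peripheral cables. Suppose a cable has only boundedly many disjoint sections. Cut it greedily into shortest sections and a rest, and separate the last vertex of each section. By Observation~\ref{sub}, it falls into boundedly many single vertices and thinner cables. So along a subsequence we may assume that in every cable the number of disjoint sections tends to infinity. Let $m$ be the largest width. Since $K\to\infty$, there is a cable, and $m\ge2$.

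In a cable of width $m$, take an interval that has unboundedly many disjoint sections and $w$-weight $o(K)$. Let $e$ be an edge leaving the middle one. Among these sections choose an earlier one $A$ and a later one $A'$ whose inner edges have $o(K)$ crossings in $D$. Contract them into $s$ and $t$, and delete the wires between them. The result is a network $H$ with bounded $q$. As $m-1$ of the deleted wires avoid $e$, we have $\varphi_{m-1}(H)\le(1-\gamma)K+o(K)$. By Lemma~\ref{flat}~(i) and (\ref{eqw}), we have $K\le\varphi_m(H)+o(K)$. Lemma~\ref{gain} now gives $1\le\rho_m(1-\gamma)$, that is, $1+\varepsilon\le\rho_m\le\rho$.

\smallskip

\noindent{\em Lower bound.} Clearly $\kappa(k)\ge k$, so fix $m$ with $\rho_m>1$ and let $k\to\infty$. By the definition of $\rho_m$, there are $m$-flows $H$ with $k_0=\varphi_{m-1}(H)\ge k^2$ and $\varphi_m(H)\ge(\rho_m-o(1))k_0$. Call a unit of the interior of $H$ {\em small} if its weight is at most $\sqrt k$. Partition $H$ into $s$, $t$, the maximal runs of small units, the remainder, and, for each other unit, its last vertex and the rest. Then $q=o(k_0)$, and only the runs can be active. By Lemma~\ref{gain}, the vertices outside the small units have total weight $o(k_0)$.

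Select the first small unit. Then repeatedly select the first small unit that is separated from the last selected one by weight at least $k$. This gives chains $F_1,\dots,F_p$ with $p\le k_0/k$. Let $T_i$ be the interior of $F_i$, and $h_i$ its weight outside small units. Then $\mu(T_i)\le k+\sqrt k+h_i$ and $\sum h_i=o(k_0)$. The selected units and the two end intervals have total weight $o(k_0)$. Every interval $I$ has $\fl(I)=O(\mu(I)+1)$, so (\ref{eqfl}) and Lemma~\ref{flat}~(ii) give
$$\sum\fl(T_i)\ge(\rho_m-o(1))k_0.$$
If $\theta\to0$ slowly enough, the terms with $h_i>\theta k$ contribute $o(k_0)$. So some chain $F=F_i$ has $h_i=o(k)$ and $\varphi_m(F)\ge(\rho_m-o(1))k$.

Let $G$ be $F$ with $m$ edges $st$ added, so $\cro(G)=\varphi_m(F)$. We claim that $\cro(G-e)\le k+o(k)$ for every edge $e$. For the added edges this is (\ref{eqchain}). Any other $e$ is one of the $m$ edges that pass some gap between consecutive vertices of $F$. Take the nearest small units entirely before and entirely after this gap. They split $F$ into a chain $F'$, two intervals $X'$ and $X''$ that meet at the gap and have weight $o(k)$, and a chain $F''$. (Some of these may be absent.)

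Take drawings attaining $\varphi_{m-1}(F')$ and $\varphi_{m-1}(F'')$, and remove small discs around the terminals. Each becomes a drawing in an annulus, with the added edge running across. Nest the annuli, and draw $t$, $s$ and the $m$ edges joining them in between. Draw $X'$ and $X''$ in small discs in the two other regions. Lead the $m-1$ remaining edges of the gap across both annuli along the added edges, and join the other loose ends. By (\ref{eqchain}),
$$\cro(G-e)\le\varphi_{m-1}(F')+\varphi_{m-1}(F'')+\fl(X')+\fl(X'')+O(1)\le k+o(k).$$
Carry out the construction with $(1-\delta)k$ in place of $k$. For small $\delta>0$ and large $k$, the graph $G$ is $k$-crossing-critical. Hence $\kappa(k)\ge(\rho_m-o(1))k$. $\Box$

\section{Proof of Theorem~\ref{bound}}

By (\ref{eqphi}) we have $\rho_m\le m/(m-1)$, so only $m\le4$ needs an argument. We draw a flow vertex by vertex, in the manner of the planarity test of Lempel, Even and Cederbaum \cite{LEC67}. With four wires, one crossing suffices each time we get stuck. Each such place also forces a crossing in any other drawing.

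Let $F$ be an $m$-flow with $m\le4$ and interior $T$. Suppress the interior vertices of degree two, so that all in-degrees in $T$ are at least two. At each gap between consecutive vertices, every wire has one {\em current} edge. A {\em sweep} of an interval passes through it from left to right, keeping a linear order of the current edges. The initial order is arbitrary. At each vertex the in-edges must be consecutive, and they are replaced by the out-edges in any order. Between vertices, two neighbouring edges may be transposed at cost $1$. Reversing all orders gives another sweep. A sweep of $T$ of cost $d$ shows that $\fl(T)\le d+O(1)$.

An interval is {\em clean} if it has a sweep of cost $0$. With at most three wires, the out-edges of each vertex can be ordered to suit the next vertex, so $T$ is clean. Thus $\rho_2=\rho_3=1$, and we may assume that $T$ has width four. An interval that is not clean is a section, since otherwise its components could be swept side by side.

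For an interval $I$ with last two vertices $v,z$, let $E(I)=\{z\}$ if $v$ and $z$ are adjacent, and $E(I)=\{v,z\}$ otherwise. An order of the current edges after $z$ is {\em admissible} if the out-edges of each vertex of $E(I)$ are consecutive.

\begin{lemma}\label{reset}
Suppose that $I-z$ is clean but $I$ is not. Then $I$ has a vertex $u$ before $v$, adjacent to its successor, such that every admissible order is the final order of a sweep of $I$ with a single transposition, made after $u$.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{reset}.} We consider orders up to reversal. The out-degree of $v$ is two, since otherwise its out-edges could be ordered to suit $z$. Call them $a,a'$, and let $p,q$ be the other current edges after $v$. We write $(aa')$ for the pair in either order. Every set of current edges is consecutive in one of $(aa')pq$ and $(aa')qp$. So these two orders cannot both be reached at cost $0$.

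Let $v'$ be the first vertex of the longest run in $I$ that ends at $v$ and avoids the wires of $p$ and $q$. If $v'$ were the first vertex of $I$, or if its predecessor were the tail of both $p$ and $q$, then both orders could be reached. So $v'$ has a predecessor $u$ in $I$ that is the tail of exactly one of $p,q$. Call this edge $r$ and the other $r'$. Then $u$ is also the tail of an in-edge $b$ of $v'$. Let $b'$ be the other in-edge of $v'$.

In a sweep of $I-z$ of cost $0$, the edges $b',b,r$ are consecutive after $u$, and we may assume that $b$ is in the middle. Exchange $b$ and $r$ at $u$, which is free, and then transpose $r$ and $b'$. This moves $r$ to the other side of the pair. So of the orders $(aa')rr'$ and $r(aa')r'$ after $v$, one can be reached at cost $0$ and the other at cost at most $1$. Since $I$ is not clean, up to symmetry there are three cases.

\begin{itemize}
\item[\underline{1.}] The vertex $z$ has three in-edges. In the order of cost $0$, one transposition moves the fourth edge to an end. The admissible order is unique up to permuting the out-edges of $z$.

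\item[\underline{2.}] The in-edges of $z$ are $p,q$. Use $(aa')rr'$. Here $E(I)=\{v,z\}$, so the admissible order is unique up to permuting the out-edges of $v$ and those of $z$.

\item[\underline{3.}] The in-edges of $z$ are $a,p$. The order of cost $0$ must be $(aa')qp$. So each of $a'apq$, $a'qap$ and $paa'q$ can be reached at cost $1$. These give all three arrangements of $a'$, $q$ and the pair of out-edges of $z$. $\Box$
\end{itemize}

\noindent{\bf Proof of Theorem~\ref{bound}.} Let $I_1$ be the shortest initial interval of $T$ that is not clean. Let $I_{j+1}$ be the shortest interval that begins with $E(I_j)$ and is not clean. Suppose that this produces $d$ intervals, after which the final interval beginning with $E(I_d)$ is clean. No two of the $I_j$ share an inner edge.

The vertex $u$ of Lemma~\ref{reset} for $I_j$ is adjacent to its successor, so it is not before the last vertex of $I_{j-1}$. Hence $I_{j-1}$ and $I_{j+1}$ are disjoint. Also, in the sweeps of $I_j$ given by the lemma, the order just after $I_{j-1}$ is admissible for $I_{j-1}$. Start with a sweep of cost $0$ of the final interval, and apply the lemma to $I_d,\dots,I_1$ in turn. We obtain a sweep of $T$ of cost $d$, so $\varphi_4(F)\le d+O(1)$.

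Now take a drawing of $F+st$ with $x+3L=\varphi_3(F)$. At most $2x+L$ of the intervals $I_j$ have a crossed inner edge. Suppose that $3\le j\le d-2$ and $I=I_j$ has none. Since $I$ is connected and peripheral, the rest of the drawing lies in one face of $F[I]$. So $I$ lies in a disc without crossings, whose boundary is crossed once by each of the four entering and four leaving edges, and by nothing else.

Suppose the entering edges are consecutive around the disc. Let $y$ be the first vertex of $I$. Two in-edges of $y$ cut off a region of the disc whose boundary arc has no leaving edge. A wire that entered this region, through the boundary arc or from $y$, could never leave it. So the region contains only in-edges of $y$. Hence these edges are consecutive, and we can shrink the disc past $y$, replacing them by the out-edges of $y$. Repeating this gives a sweep of $I$ of cost $0$, a contradiction.

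Therefore two entering edges alternate with two leaving edges around the disc. Follow the wires of the first two back to the section $I_{j-2}$ and join them there. Follow the wires of the other two on to $I_{j+2}$ and join them there. Outside the disc the two curves have no common vertex, so they cross. The earlier of the tails of the two crossing edges is before $I_j$, but not before $I_{j-2}$. So each crossing of $F$ arises in this way for at most two values of $j$.

It follows that $d\le4x+L+4$. By (\ref{eqphi}) we also have $\varphi_4(F)\le x+4L$. Hence
$$\varphi_4(F)\le\frac{11}{12}(x+4L)+\frac1{12}(4x+L)+O(1)=\frac54\,\varphi_3(F)+O(1).$$
So $\rho_4\le5/4$, and therefore $\rho\le5/4$. The second statement follows from Theorem~\ref{limit}. $\Box$

\section*{Notations}

$\kappa(k)$: the largest crossing number of a $k$-crossing-critical graph.

\noindent $\varphi_j(H)$: the crossing number of $H$ with $j$ edges added between its terminals.

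\noindent $\rho_m$, $\rho$: the asymptotically largest ratio $\varphi_m/\varphi_{m-1}$ on $m$-flows, and $\sup_m\rho_m$.

\noindent $\fl(X)$: the cost of drawing $X$ in a disc with $\partial X$ reaching the boundary.

\noindent $\gamma=\varepsilon/(1+\varepsilon)$, $c=1/\gamma$: the guaranteed relative drop in a fragile graph, and the largest width of an atom.

\noindent $K$, $w$: the crossing number of $G$, and the vertex weights from an optimal drawing.

\noindent $\Gamma$, $\nu$, $N$: the graph of atoms, and its numbers of vertices and edges.

\noindent $D$, $\ell$: an optimal drawing of $G-e$, and the lengths it defines on $\Gamma$.

\noindent $P$, $L$, $x$, $\mu$: the added edge of $H+st$, the numbers of crossings on it and off it, and the resulting vertex weights.

\end{document}
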